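\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cox}{{\mathsf h}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\w}{{\mathsf w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Strong generators of parafermion vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An explicit finite set of strong generators is given for the universal parafermion algebra of any simple Lie algebra at any nonzero level, and hence for its simple quotient. For a classical Lie algebra with Coxeter number $\cox$, the largest weight in a minimal set for the universal algebra lies between $\cox+1$ and $\cox+3$. In types $A$ and $D$ the number of generators of each weight is determined, and it does not depend on the level.
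\end{abstract}

\section{Introduction}

This paper is concerned with strong generators of parafermion vertex operator algebras, that is, with generators whose derivatives and normally ordered products span the algebra. We find such generators for every simple Lie algebra, and we determine the minimal sets in types $A$ and $D$.

Let $\g$ be a finite dimensional simple Lie algebra of rank $l$ with Cartan subalgebra $\h$, and let $V(k,0)$ be its universal affine vertex algebra of level $k\neq0$. The commutant of the Heisenberg subalgebra generated by $\h$ is denoted by $N(\g,k)$. For a positive integer $k$, its simple quotient is the parafermion vertex operator algebra $K(\g,k)$, which originates in \cite{ZF}. Dong and Wang \cite{DW} proved that both algebras are then generated by vectors $\omega_\alpha,W^3_\alpha$ of weights $2$ and $3$ attached to the positive roots. Dong and Ren \cite{DR} showed that the simple roots suffice.

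These generators are not strong, so they do not give a spanning set of Poincar\'e--Birkhoff--Witt type or generators of the Zhu algebra. For $\g=sl_2$ there are strong generators of weights $2,3,4,5$. This goes back to \cite{BFH,BEHHH}, and it is proved in \cite{DLWY} for positive integers $k$ and in \cite{AW} for all $k\ne0$. In higher rank, $K(\g,k)$ has finitely many strong generators because it is $C_2$-cofinite \cite{ALY}. The closest earlier work is that of Creutzig and Linshaw \cite{CL}. They proved that $N(\g,k)$ is strongly finitely generated for generic $k$, and they found $30$ strong generators for $N(sl_3,k)$ at generic level.

Our generators are attached to the minimal zero-sum sequences of roots. Let $\D$ be the largest length of such a sequence, and let $\w(\g,k)$ be the largest weight in a minimal strong generating set of $N(\g,k)$. We prove that $\D+1\le\w(\g,k)\le2\D+1$ for all $\g$ and all $k\ne0$, including the critical level. If $\g$ is classical with Coxeter number $\cox$, we prove that
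$$\cox+1\le \w(\g,k)\le \cox+3 .$$
The upper bound is attained for $sl_2$ and $sl_3$. In types $A$ and $D$ we find the exact number of generators of each weight. For $sl_n$ and every $k\neq 0$, it is given by the polynomial
\begin{equation}\label{eq:sln}
\binom n2(t^2+t^3+t^4+t^5)+\binom n3t^6+\sum_{m=3}^n\binom nm(m-1)!\,t^m\bigl(1+(m-1)t+mt^2\bigr).
\end{equation}
Thus $N(sl_3,k)$ is of type $W(2^3,3^5,4^7,5^9,6)$, with $25$ generators. The set of $30$ generators in \cite{CL} is described there as minimal, but five of them can be removed. We do not determine the exact numbers in the other types, and our upper bounds for the exceptional types are probably not sharp.

That quantum corrections to classical relations make generators redundant is the idea behind \cite{BFH} and \cite{CL}. To use it at every level, we work with correlation functions of linear functionals, in the spirit of \cite{FS}. We compare two limits of a four-point function, and the level enters only as a nonzero factor.

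Section 2 contains the main estimate, which gives strong generators for the subalgebra $V(k,0)(0)$ of $\h$-invariants. In Section 3 we pass to $N(\g,k)$, prove the lower bounds, and count the generators in types $A$ and $D$. Section 4 treats $K(\g,k)$. There we also show that the weights for $K(sl_n,k)$ are bounded in terms of $k$ alone. Basic facts on vertex algebras are used as in \cite{LL}.

\section{Vertex algebras $V(k,0)$ and $V(k,0)(0)$}

Let $\Delta$ be the root system, with root vectors $x_\alpha$ and highest root $\theta$. We identify $\h$ with $\h^*$ by the normalized invariant form $(\,,)$. Fix $k\in\C\setminus\{0\}$. Write $V=V(k,0)=\oplus_{n\ge0}V_n$ for the grading by \emph{weight}, and $\partial$ for the translation operator. No conformal vector is needed. Vectors in the $\h$-eigenspace $V(\lambda)=V(k,0)(\lambda)$ are said to have \emph{charge} $\lambda$.

A \emph{monomial} of \emph{length} $r$ is a vector $a_1(-j_1)\cdots a_r(-j_r)\1$, where $j_i\geq1$ and each $a_i$ is a root vector or lies in $\h$. Its \emph{factors} are the monomials formed from nonempty subsets of these operators. Let $V^{\le r}$ be the span of the monomials of length at most $r$. For $u\in V^{\le r}$ and $v\in V^{\le r'}$, the vector $u_jv$ lies in $V^{\le r+r'}$, and it lies in $V^{\le r+r'-1}$ if $j\ge0$.

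An \emph{atom} is a nonempty sequence $E=(\beta_1,\dots,\beta_m)$ of roots with sum zero, such that no proper nonempty subsequence has sum zero. Atoms are counted up to reordering. Let $\D$ be the largest length of an atom. For $\mathbf d\in\mathbb Z_{\ge0}^m$ put $|\mathbf d|=\sum d_i$ and
$$x_E^{\mathbf d}=x_{\beta_1}(-1-d_1)\cdots x_{\beta_m}(-1-d_m)\1\in V_{m+|\mathbf d|}.$$

\begin{thm}\label{thm:V0}
The vertex algebra $V(0)$ is strongly generated by $\h(-1)\1$ and the vectors $x_E^{\mathbf d}$, where $E$ is an atom of length $m$ and $|\mathbf d|\le m+1$. The following restrictions may be added.
\begin{enumerate}
\item[(1)] If $\g$ is simply laced, $|\mathbf d|\le l+3$.
\item[(2)] In types $A$ and $D$, $|\mathbf d|\le3$, and $|\mathbf d|\le 2$ when $m\ge4$.
\item[(3)] In types $B$ and $C$, $m+|\mathbf d|\le\cox+3$, and $|\mathbf d|\le3$ when $m\ge6$.
\end{enumerate}
\end{thm}

The proof occupies this section. We begin with atoms. For $S\subset\{1,\dots,m\}$ put $\sigma_S=\sum_{i\in S}\beta_i$, and call $S$ a \emph{root subset} if $\sigma_S\in\Delta$. The complement $S^c$ is then a root subset too. The two-element root subsets are the edges of a graph $\Gamma(E)$.

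For classical $\g$ we use the usual coordinates. Each root is uniquely a sum $a+b$ of two \emph{ends} $a,b\in\{\pm\varepsilon_i\}$, where $0$ is also allowed as an end in type $B$. The sum of two roots lies in $\Delta\cup\{0\}$ only if an end of one is the negative of an end of the other. A \emph{trail} with vertices $c_0,\dots,c_r$, taken from the set of ends, is a sequence of roots $c_1-c_0,\dots,c_r-c_{r-1}$. Any sequence of roots is divided into trails by matching ends $c$ with ends $-c$.

\begin{lem}\label{lem:atoms}
(1) We have $\cox\le\D\le|\Delta|+1$.

(2) If $m\ge3$, each vertex of $\Gamma(E)$ has degree at least $2$, so there are at least $m$ edges.

(3) If $\g$ is classical, an atom is a closed trail with distinct vertices, and no two pairs of vertices $\{c,-c\}$, $\{c',-c'\}$ interlace. Moreover $\D=\cox$.
\end{lem}

\begin{proof}
(1) The root $-\theta$ and the simple roots, repeated according to their multiplicities in $\theta$, form an atom of length $\cox$. If $S$ is a root subset, then $(\sigma_S,\beta_i)<0$ for some $i\notin S$, so $\sigma_S+\beta_i\in\Delta\cup\{0\}$. Hence an atom can be ordered so that its proper partial sums are roots, and these are distinct.

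(2) For $m=3$ the graph is a triangle. Let $m\geq4$. By the proof of (1) there is an edge $\{i,j\}$. Replacing $\beta_i,\beta_j$ by their sum gives an atom $E'$. By the Jacobi identity, each neighbor of the new vertex is a neighbor of $i$ or $j$ in $\Gamma(E)$. So $\Gamma(E)$ has more edges than $\Gamma(E')$, and hence at least $m$ by induction. Any given vertex therefore misses some edge. Contracting that edge shows by induction that its degree is at least $2$.

(3) Matching all ends gives closed trails. By minimality there is only one, and its vertices are distinct. If $c,c',-c,-c'$ occurred in this cyclic order, the arcs from $c$ to $c'$ and from $-c$ to $-c'$ would have total sum zero. In type $A$ all vertices have the same sign, so $m\le l+1$. In type $C$ we get $m\le2l$. In types $B$ and $D$ consecutive vertices are not opposite. So on each side of a pair $\{c,-c\}$ there is a vertex belonging to no such pair, as one sees from an innermost pair. This gives $m\le 2l$ in type $B$ and $m\le2l-2$ in type $D$. These bounds also hold when there is no pair.
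\end{proof}

For a graded vertex algebra $U=\C\1\oplus U_+$, let $C_1(U)$ be the span of $u_{-1}v$ and $\partial u$ for $u,v\in U_+$. Homogeneous vectors strongly generate $U$ if and only if they span $U_+/C_1(U)$. In that case $U$ is spanned by the normally ordered products, in a fixed order, of these vectors and their derivatives (see \cite{KL}).

For $n\ge2$ let $\Phi_n$ be the dual space of $V(0)_n/C_1(V(0))_n$. We extend its elements to $V$ by zero on the other weights and charges. Fix $0\ne\varphi\in\Phi_n$, and let $m=m(\varphi)$ be the least integer with $\varphi(V^{\le m})\neq0$. A monomial of charge zero is \emph{reducible} if it has a proper factor of charge zero. A reducible monomial of length $m$ lies in $C_1(V(0))+V^{\le m-1}$, so $\varphi$ kills it. It follows that, for an atom $E$ of length $m$,
$$F_E(z)=\varphi\bigl(x_{\beta_1}(z_1)\cdots x_{\beta_m}(z_m)\1\bigr)=\sum_{\mathbf d}\varphi(x_E^{\mathbf d})z^{\mathbf d}$$
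is a translation invariant homogeneous polynomial of degree $d=n-m$, and that some $F_E$ is nonzero. We call the family $(F_E)$ the \emph{symbol} of $\varphi$. To prove Theorem \ref{thm:V0} it suffices to show that $d$ obeys the bounds stated for $|\mathbf d|$.

Write $\la u_1(z_1)\cdots u_r(z_r)\ra$ for the rational function $\varphi(Y(u_1,z_1)\cdots Y(u_r,z_r)\1)$. Write $\la\cdots\ra_0$ for the function obtained from the coefficient of $\1$ in place of $\varphi$. Both are translation invariant. For $u,v\in V(0)_+$ the series $\varphi(Y(u,L)v)$ has only negative powers of $L$. So if the fields are divided into two groups $\mathcal A,\mathcal B$, each of total charge zero, and $\mathcal A$ is translated by $L$, then associativity gives
\begin{equation}\label{eq:cluster}
\lim_{L\to\infty}\la\mathcal A\,\mathcal B\ra=\la\mathcal A\ra_0\la\mathcal B\ra+\la\mathcal A\ra\la\mathcal B\ra_0 .
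\end{equation}

Fix a root $\alpha$, and put $e=x_\alpha(-1)\1$ and $f=x_{-\alpha}(-1)\1$. Then $\la e(z)f(0)\ra_0=\kappa z^{-2}$, where $\kappa=k(x_\alpha,x_{-\alpha})\ne0$. Also $\la u(z)v(0)\ra_0=O(z^{-2})$ for $u\in V(\alpha)$, $v\in V(-\alpha)$. All $O$-estimates refer to infinity. For $X=u_1\otimes u_2$ define
$$[X]_j=\operatorname{Res}_p\,p^jY(u_1,p)Y(u_2,-p)\1,\qquad
[X]=[X]_0=\sum_{i\ge0}\frac{(-\partial)^i}{2^{i+1}\,i!}(u_1)_iu_2 .$$
For $X=u_1\otimes u_2\in V(\alpha)^{\otimes2}$ and $X'=v_1\otimes v_2\in V(-\alpha)^{\otimes2}$, put
$$T(X,w)=\la u_1(s+p)u_2(s-p)w(0)\ra,\qquad T(X',w)=\la v_1(q)v_2(-q)w(s)\ra .$$
Let $\tau_j(X,w)$ and $\tau_j(X',w)$ be the coefficients of $p^j$ and $q^j$ in the expansions at infinity. Replacing $w$ by $\partial w$ applies $\pm\partial_s$ to them. These definitions are extended linearly. They are symmetric in $\pm\alpha$ up to the sign of $s$, and we use this symmetry freely.

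Consider
$$H=\la u_1(s+p)u_2(s-p)v_1(q)v_2(-q)\ra,\qquad \zeta=p-q,\quad\eta=p+q.$$
By \eqref{eq:cluster}, as $\eta\to\infty$ with $\zeta$ fixed, $H$ tends to
\begin{equation}\label{eq:A}
A=\la u_1(s+\zeta)v_1(0)\ra_0\la u_2(s-\zeta)v_2(0)\ra+\la u_1(s+\zeta)v_1(0)\ra\la u_2(s-\zeta)v_2(0)\ra_0 .
\end{equation}
As $\zeta\to\infty$ with $\eta$ fixed, $H$ tends to a function $B$. It is given by the same formula, with $v_1,v_2$ exchanged and $\eta$ in place of $\zeta$. Let $A_\nu$ and $B_\nu$ be the coefficients of $\zeta^\nu$ and $\eta^\nu$ at infinity.

\begin{prop}\label{prop:growth}
For $u\in V(\alpha)$ and $v\in V(-\alpha)$ we have $\la u(z)v(0)\ra=O(z^3)$. Moreover $\tau_j=0$ for $j\ge3$, and
\begin{gather}
A_0-B_0=2\tau_1(X,[X'])+2\tau_1(X',[X]),\label{eq:I0}\\
A_1-B_1=4\tau_2(X,[X']),\label{eq:I1}\\
\tau_1(X,[X']_{-1})=-\tau_2(X',[X]),\qquad\tau_2(X,[X']_{-1})=0.\label{eq:I2}
\end{gather}
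\end{prop}

\begin{proof}
We may take all vectors homogeneous. Expand $H$ in powers of $s$, and let $H_\nu$ be the term of degree $\nu$ in $(p,q)$. Its poles lie on $pq\zeta\eta=0$, and its two limits are $A_\nu\zeta^\nu$ and $B_\nu\eta^\nu$. For $\nu\ge0$, homogeneity therefore forces
$$H_\nu=(p^2-q^2)^\nu R_\nu,\qquad A_\nu=2^\nu R_\nu(1,1),\qquad B_\nu=2^\nu R_\nu(1,-1),$$
where $R_\nu$ is a Laurent polynomial in $p,q$, homogeneous of degree $-\nu$. In the expansion of $H_\nu$ at $q=0$,
\begin{equation}\label{eq:coeff}
\text{the coefficient of $q^{-j}$ is }\ \tau_{\nu+j}(X,[X']_{j-1})\,p^{\nu+j}.
\end{equation}
The symmetric statement holds at $p=0$. Let $\mu(X)\le n$ be the largest $j$ with $\tau_j(X,\cdot)\ne0$. Then the poles of $R_\nu$ at $q=0$ and $p=0$ have orders at most $\max(0,\mu(X)-\nu)$ and $\max(0,\mu(X')-\nu)$, respectively.

{\bf Step 1.} Suppose $\mu=\mu(X)\ge3$. Take a homogeneous $w\in V(-2\alpha)$ of least weight with $\tau_\mu(X,w)\ne0$. By the representation theory of $sl_2$, we can write $w=f_0v$ with $v\in V(-\alpha)$ of the same weight. For $X'=f\otimes v$, the vector $[X']-w/2$ is a sum of derivatives of vectors of lower weight. So $\tau_\mu(X,[X'])\neq0$. By \eqref{eq:coeff}, $R_{\mu-1}$ has a nonzero term $p^{-(\mu-2)}q^{-1}$.

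{\bf Step 2.} Let $X=e\otimes e$. Then $H$ has no pole at $p=0$, so $\mu(X)\le2$ by Step 1. For $\nu\ge2$ the function $R_\nu$ has no poles and so vanishes. Thus $A=O(\zeta)$. If $X'=f\otimes f$ and $\la e(z)f(0)\ra=cz^{n-2}$, then
$$A=\kappa c\left(\frac{(s-\zeta)^{n-2}}{(s+\zeta)^2}+\frac{(s+\zeta)^{n-2}}{(s-\zeta)^2}\right).$$
The bracket has degree $n-4$ in $\zeta$ for even $n$, and degree $n-5$ for odd $n$. So $c=0$ unless $n\le5$, and $\la e(z)f(0)\ra=O(z^3)$. Now $X'=f\otimes v$ gives $\la e(z)v(0)\ra=O(z^3)$. By symmetry, $\la u(z)f(0)\ra=O(z^3)$.

{\bf Step 3.} Let $\mu$ be the maximum of all $\mu(X)$ and $\mu(X')$. If $\mu\geq3$, the poles of $R_{\mu-1}$ are at most simple, so Step 1 gives $\mu=3$. Hence $R_\nu=0$ for $\nu\ge3$, and $R_2$ is a multiple of $1/pq$. In particular $A_2=-B_2$. For $X=e\otimes u$ and $X'=f\otimes v$, Step 2 gives $B=O(\eta)$. Therefore $A=O(\zeta)$, and \eqref{eq:A} yields $\la u(z)v(0)\ra=O(z^3)$. Now \eqref{eq:A} shows that $A_2=0$ for all $X,X'$. So $R_2=0$, and $\mu\le2$ by Step 1.

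It follows from \eqref{eq:coeff} that
$$R_1=\frac{\tau_2(X,[X'])}{q}-\frac{\tau_2(X',[X])}{p},$$
and that the odd part of $R_0$ in $q$ is $\tau_1(X,[X'])\,p/q+\tau_1(X',[X])\,q/p$. This gives \eqref{eq:I0} and \eqref{eq:I1}. The coefficients of $q^0$ in $H_1$ and $H_2$ give \eqref{eq:I2}.
\end{proof}

We next find cases where the right sides of \eqref{eq:I0} and \eqref{eq:I1} vanish. Call a monomial of charge $\pm2\alpha$ \emph{degenerate} if it has a factor of charge $0$ or $\pm\alpha$, with the same sign. Let $Z_r\subset V(\pm2\alpha)$ be spanned by $V^{\le r-1}(\pm2\alpha)$ and the degenerate monomials of length $r$. The length of a tensor product of monomials is the sum of their lengths. If $X$ has length at most $r$, then $[X]\in V^{\le r-1}$. We say that such an $X$ is \emph{$r$-closed} if $[X]\in Z_{r-1}$. By \eqref{eq:A},
\begin{equation}\label{eq:short}
A=B=0\quad\text{if the lengths of $X$ and $X'$ add up to at most $m+1$.}
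\end{equation}

\begin{lem}\label{lem:tau}
Let $X$ have length at most $r$.
\begin{enumerate}
\item[(1)] If $w\in Z_{m-r}$, then $T(X,w)=0$.
\item[(2)] If $w\in Z_{m-r+1}$, then $\tau_2(X,w)=0$. If in addition $X$ is $r$-closed, then $\tau_1(X,w)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), all monomials of length $m$ that occur are reducible.

For (2), first let $w\in V^{\le m-r}$. The map $f_0:V^{\le m-r}(-\alpha)\to V^{\le m-r}(-2\alpha)$ is onto. By induction on the weight, $w$ is a combination of vectors $\partial^j[X']$ with $X'=f\otimes v$ of length at most $m-r+1$. Now \eqref{eq:I1} and \eqref{eq:short} give $\tau_2(X,[X'])=0$. If $X$ is $r$-closed, then $T(X',[X])=0$ by (1), and \eqref{eq:I0} gives $\tau_1(X,[X'])=0$.

Next let $w$ be a degenerate monomial of length $m-r+1$. Modulo $V^{\le m-r}$, either $w=[X']_{-1}$ with $X'$ of length $m-r+1$, or $w=y_{-1}w'$ with $y$ a monomial of charge zero. In the first case we apply \eqref{eq:I2} and the previous paragraph. In the second case $\varphi(y)=0$. So, by \eqref{eq:cluster}, a correlation function containing $y(z)$ is the sum of its polar parts in $z$. For $X=u_1\otimes u_2$ this gives
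$$T(X,y_{-1}w')=\sum_{j\ge0}\left(\frac{T(y_ju_1\otimes u_2,w')}{(-s-p)^{j+1}}+\frac{T(u_1\otimes y_ju_2,w')}{(p-s)^{j+1}}\right).$$
The numerators have total length at most $m$, so they are $O(p)$ by the previous paragraph. The sum is therefore $O(1)$.
\end{proof}

\begin{lem}\label{lem:span}
Let $\g$ be classical and $r\ge2$. In types $B$ and $C$ assume that $r\ge3$ or that $\alpha$ is long. Then $V^{\le r}(2\alpha)$ is spanned by $Z_r$ and vectors $\partial^j[u_1\otimes u_2]$, where $u_1,u_2$ are monomials of charge $\alpha$, each of length at least $2$, with total length $r+1$.

In type $D$, if $\alpha$ has ends $a,b$, then every nondegenerate monomial of charge $2\alpha$ has factors of charges $2a$ and $2b$. Each $u_2$ can be chosen to have a factor of one of these charges.
\end{lem}

\begin{proof}
The stated span is stable under $\partial$. By induction on the weight, we may work modulo derivatives and $Z_r$. Then $2[u_1\otimes u_2]\equiv(u_1)_0u_2$. This is a sum of terms in which a root vector of $u_1$ and one of $u_2$ are replaced by their Lie bracket.

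Let $w$ be a nondegenerate monomial of length $r$. Write $\alpha=a+b$ with $a\ne0$. Match all ends of the roots of $w$ except $a,a,b,b$, or except $a,a$ if $b=0$. There is no closed trail and no trail with sum $\alpha$. So $a\ne b$, and $w$ consists of a trail $L_a$ from $-a$ to $a$ and a trail $L_b$ from $-b$ to $b$, the latter empty if $b=0$. In type $A$ this is impossible, and there is nothing to prove.

Each trail has distinct vertices, so $-a$ is not an end of a root of $L_a$, and similarly for $L_b$. Let $I_a$ consist of the vertices of $L_a$ and their negatives, and define $I_b$ likewise. For $c\in I_a$, an initial or final segment of $L_a$, possibly empty, has sum $a+c$. Since $w$ has no factor of charge $(a+c)+(b-c)$, the sets $I_a$ and $I_b$ are disjoint. For $b=0$ this says that no root of $w$ has the end $0$.

In each case below we choose a root $\beta$ of $w$ and write $\beta=\beta'+\beta''$ and $w\equiv x_\beta(-1)w_1w_2$. Here $w_1,w_2$ are the factors formed from the other roots. Modulo derivatives it suffices to treat monomials in which $x_\beta$ has mode $-1$. We set $u_1=x_{\beta'}(-1)w_1$ and $u_2=x_{\beta''}(-1)w_2$. The bracket of $x_{\beta'}$ with $x_{\beta''}$ contributes a nonzero multiple of $w$ to $(u_1)_0u_2$.

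{\bf Case 1.} Let $b\ne0$. One of the trails, say $L_a$, has at least two roots, since otherwise $r=2$ and $\alpha$ is a short root of type $C$. Let $\beta=a+c$ be its first root. Take $\beta'=b+c$ and $\beta''=a-b$. Let $w_1$ be the rest of $L_a$ and let $w_2$ be $L_b$. The only opposite ends between $u_1$ and $u_2$ are $b$ in $\beta'$ and $-b$ in $\beta''$. So there is no other contribution.

{\bf Case 2.} Let $b=0$, so that $r\ge3$. Let $\beta=c_{i+1}-c_i$ be a root of $L_a$ which is neither the first nor the last. Take $\beta'=-c_i$ and $\beta''=c_{i+1}$. Let $w_1,w_2$ be the parts before and after $\beta$. Every other contribution retains $\beta'$ or $\beta''$. It thus has a root with the end $0$, and is degenerate.
\end{proof}

Let $1_S\in\C^m$ be the indicator vector of $S$. For a polynomial $G$ let $\deg_SG$ be the degree in $L$ of $G(z+L1_S)$. Note that $\deg_SF_E=\deg_{S^c}F_E$. Call a root subset $S$ \emph{regular} if $|S|\ge2$ and $S$ does not consist of one long and one short root.

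\begin{prop}\label{prop:deg}
For every root subset $S$ we have $\deg_SF_E\le3$. If $\g$ is classical, then $\deg_SF_E\le2$ when $S^c$ is regular, and $\deg_SF_E\le1$ when both $S$ and $S^c$ are regular.
\end{prop}

\begin{proof}
Put $\alpha=\sigma_S$. The Taylor coefficients in $z$ of $F_E(z+L1_S)$ are the functions $\la u(L)v(0)\ra=cL^j$, where $u,v$ are monomials with the roots in $S$ and $S^c$. So the first claim follows from Proposition \ref{prop:growth}. If $|S|=1$, it suffices to consider $u=e$.

If $S$ is regular, there is an $(|S|+1)$-closed tensor
$$X=e\otimes u+\sum u_1\otimes u_2$$
in which all $u_1,u_2$ have length at least $2$. This follows by applying Lemma \ref{lem:span} to $[e\otimes u]$, unless $S$ consists of two short roots with short sum. In that case $x_\alpha$ commutes with both root vectors, and $[e\otimes u]=0$. If $S$ is not regular, put $X=e\otimes u$.

Assume that $S^c$ is regular, and choose $X'=f\otimes v+\cdots$ in the same way. In \eqref{eq:A}, a vacuum correlation can contribute only if it joins two monomials of length one. Hence
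$$A=\kappa c\,(s-\zeta)^j(s+\zeta)^{-2}.$$
Similarly $B=0$ if $|S|\ge2$, and $B=\kappa c\,(s+\eta)^j(s-\eta)^{-2}$ if $u=e$. Lemma \ref{lem:tau} and \eqref{eq:I1} give $A_1=B_1$, which forces $c=0$ when $j=3$. If $S$ is also regular, Lemma \ref{lem:tau} and \eqref{eq:I0} give $A_0=B_0=0$. This forces $c=0$ when $j=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V0}]
Fix $E$ with $F_E\neq0$. Let $\mathcal F$ be the span of $F_E$ and its partial derivatives of all orders. Its elements satisfy the bounds of Proposition \ref{prop:deg}, and it has nonzero homogeneous elements of every degree up to $d$.

A partition $\Pi$ of $\{1,\dots,m\}$ into $r$ root subsets gives an atom $E_\Pi$ of length $r$. Let $G_\Pi$ be the restriction of $G\in\mathcal F$ to the vectors which are constant on each block. Let $\delta_r\ge0$ be the least bound for the degrees of all such $G_\Pi$. Then $\delta_2\le3$.

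Let $r\ge3$ and let $G_\Pi\ne0$ be homogeneous of degree $\delta>\delta_{r-1}$. For each edge $\{i,j\}$ of $\Gamma(E_\Pi)$, the derivatives of $G_\Pi$ of order less than $\delta-\delta_{r-1}$ vanish on $z_i=z_j$. By Lemma \ref{lem:atoms}(2) we get $r(\delta-\delta_{r-1})\le\delta$. Thus $\delta_r\le r\delta_{r-1}/(r-1)$, and by induction
\begin{equation}\label{eq:delta}
\delta_r\le r+1\ \text{ always},\qquad \delta_r\le r\ \text{ if }\delta_2\le2 .
\end{equation}
In particular $d=\delta_m\le m+1$.

For a homogeneous $0\neq G\in\mathcal F$, choose $\Pi$ with the least number $r$ of blocks such that $G_\Pi\ne0$. If $r\ge3$, then
\begin{equation}\label{eq:edges}
G_\Pi\ \text{ is divisible by }\prod(z_i-z_j),\ \text{ taken over the edges of }\Gamma(E_\Pi).
\end{equation}
In particular $r\le\deg G$.

(1) Take $G=F_E$, so that $d\le r+1$. We show that $r\le l+2$, and may assume $r\geq3$. The inner products between the roots of $E_\Pi$ add up to $-r$, and each edge contributes $-1$. By \eqref{eq:edges} there are at most $r+1$ edges, so at most one inner product is positive. Deleting one root leaves $r-1$ roots with pairwise nonpositive inner products. Their sum has squared length $2$, so they do not split into two mutually orthogonal sets. They therefore form a connected Dynkin diagram of finite or affine type \cite[Chapter 4]{K}. This gives $r-1\le l+1$.

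(2) For $m\ge3$, Proposition \ref{prop:deg} gives $\delta_2\le2$. So $d\le3$ when $m\le3$. Suppose that $m\ge4$ and $d\ge3$, and take $G$ cubic. Then $r=3$ and $G_\Pi$ is a multiple of $(z_1-z_2)(z_2-z_3)(z_3-z_1)$. Hence $\deg_SG\ge2$ for each block $S$. One block has at least two elements, and so does its complement. This contradicts Proposition \ref{prop:deg}.

(3) For $m\ge5$ every root subset or its complement is regular, so $\delta_2\le2$. Suppose that $m\ge6$ and $d\ge4$, and take $G$ quartic. By \eqref{eq:delta} and \eqref{eq:edges}, $r=4$ and $\Gamma(E_\Pi)$ is a cycle. Each proper arc of this cycle gives a root subset $S$ with $\deg_SG\ge2$. One of them has $3\le|S|\le m-3$: take a block of size at least $3$ if there is one, and two suitable adjacent blocks otherwise. This contradicts Proposition \ref{prop:deg}. So $d\le3$ and $n\le\cox+3$.

Suppose that $m=d=5$, and take $G=F_E$. Then $r=5$, $\Gamma(E)$ is a pentagon, and $\deg_SF_E=2$ for every edge $S$. So each edge joins a long and a short root, which is impossible in an odd cycle. Thus $n\le9$ for all $m\le5$, which suffices for $l\ge3$.

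For $l=2$ we have $\cox=4$, and only $m=4$ remains. In the coordinates of $C_2$, Lemma \ref{lem:atoms}(3) gives $E=(-2a,a+b,-2b,a+b)$. The polynomial $F_E$ is symmetric in $z_2,z_4$, and it is at most linear in $z_2-z_4$ by Lemma \ref{lem:tau}(2). So it is a binary form in $\sum z_i\beta_i$. It has degree at most $2$ along the three directions $a$, $b$, $a+b$. Hence $3(d-2)\le d$, and $d\le3$.
\end{proof}

\section{Vertex algebra $N(\g,k)$}

Put $N=N(\g,k)$ and let $M$ be the Heisenberg subalgebra, so that $V(0)=M\otimes N$. Let $v\mapsto\bar v$ be the projection of $V(0)$ onto $N$ along $M_+\otimes N$. For $n\geq2$ we have
$$C_1(V(0))_n=(M_+\otimes N)_n\oplus C_1(N)_n .$$
So $\Phi_n$ is also the dual of $N_n/C_1(N)_n$. As $N_1=0$, the polynomial $P_N(t)=\sum_{n\ge2}\dim\Phi_n\,t^n$ counts the members of any minimal homogeneous strong generating set of $N$. Its degree is $\w(\g,k)$.

\begin{thm}\label{thm:N}
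Let $k\ne0$. The algebra $N(\g,k)$ is strongly generated by the projections of the vectors $x_E^{\mathbf d}$ listed in Theorem \ref{thm:V0}. We have
$$\D+1\le\w(\g,k)\le2\D+1 .$$
If $\g$ is simply laced, then $\w(\g,k)\le\D+l+3$. If $\g$ is classical, then $\cox+1\le\w(\g,k)\le\cox+3$.
\end{thm}

For an atom $E$ of length $m$, let $\rk E$ be the dimension of its span. Call a root \emph{inner} for $E$ if it equals $\sigma_S$ for some $S$ with $2\le|S|\le m-2$. Let $c(E)$ be the dimension of the space of quadratic forms on the span of $E$ that vanish at all inner roots.

\begin{thm}\label{thm:AD}
Let $\g$ be of type $A$ or $D$, let $k\ne0$, and let $n_{A_2}$ be the number of subsystems of type $A_2$ in $\Delta$. Then
\begin{equation}\label{eq:series}
P_N(t)=|\Delta_+|\,t^5+n_{A_2}\,t^6+\sum_{E}t^{|E|}\bigl(1+(\rk E)\,t+c(E)\,t^2\bigr),
\end{equation}
where $E$ runs over the atoms. For $sl_n$ this is \eqref{eq:sln}. We have $\w(\g,k)=\cox+3$ in types $A_1$ and $A_2$, and $\w(\g,k)=\cox+2$ in all other cases.
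\end{thm}

The lower bounds come from the following construction, valid for every $\g$. Put $\xi=\sum z_i\beta_i\in\h$.

\begin{lem}\label{lem:exist}
Let $E$ be an atom of length $m$, and let $P\neq0$ be a form of degree $d$ on its span. Assume that $d\le1$, or that $d=2$, $m\ge3$ and $P$ vanishes at the inner roots. Then there is $\varphi\in\Phi_{m+d}$ with $m(\varphi)=m$, whose symbol is $P(\xi)$ at $E$ and zero at the other atoms.
\end{lem}

\begin{proof}
Let $\pi:V\to V/C_2(V)=S(\g)$ be the natural map \cite{Z}. It satisfies $\pi(u_{-1}v)=\pi(u)\pi(v)$ and $\pi\partial=0$. For $u\in N$ write
$$\pi(u)=\sum_J u^J\prod_{\beta\in J}x_\beta,\qquad u^J\in S(\h),$$
where $J$ runs over the multisets of roots with sum zero. For $u\in N_+$, the polynomial $u^\emptyset$ has no terms of degree less than $2$.

Extend $P$ to $\h$. Let $\widetilde P$ be the linear form on $S(\h)$ which vanishes outside degree $d$ and satisfies $\widetilde P(y^d)=P(y)$ for $y\in\h$. Put $\lambda(v)=\widetilde P(\bar v^E)$.

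With an orthonormal basis $h_i$ of $\h$, the projection $v\mapsto\bar v$ is the normally ordered exponential of $-\sum_{j>0}\sum_ih_i(-j)h_i(j)/kj$. Only the terms with $j=1$ survive under $\pi$. The operator $h(1)$ preserves each $V^{\le r}$, and it multiplies $x_{\beta_1}(z_1)\cdots x_{\beta_m}(z_m)\1$ by $(h,\xi)$. So $\bar v^J=0$ for $v\in V^{\le|J|-1}$. Moreover the symbol of $\lambda$ is $\widetilde P(e^{-\xi/k})$ at $E$ and zero at the other atoms. This is a nonzero multiple of $P(\xi)$.

For $u,v\in N_+$ we have $(u_{-1}v)^E=u^\emptyset v^E+u^Ev^\emptyset$. If $d\le1$, it follows that $\lambda$ kills $C_1(N)$, and we are done.

Let $d=2$. The projections of $x_\alpha(-1)x_{-\alpha}(-1)\1$ for $\alpha\in\Delta_+$ form a basis of $N_2$. Their images under $\pi$ are $x_\alpha x_{-\alpha}+\gamma_\alpha\alpha^2$ for some scalars $\gamma_\alpha$. Writing $u^J(0)$ for the constant term, we get
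$$\lambda(u_{-1}v)=\sum_{\alpha\in\Delta_+}\gamma_\alpha P(\alpha)\Bigl(u^{\{\pm\alpha\}}(0)\,v^E(0)+u^E(0)\,v^{\{\pm\alpha\}}(0)\Bigr).$$
If $P(\alpha)\ne0$, then $\alpha$ is not inner. In that case the only way to split the multiset $E\cup\{\pm\alpha\}$ into two nonempty zero-sum parts is into $E$ and $\{\pm\alpha\}$. Hence
$$\varphi(v)=\lambda(v)-\sum_{\alpha\in\Delta_+}\gamma_\alpha P(\alpha)\,\bar v^{E\cup\{\pm\alpha\}}(0)$$
kills $C_1(N)$. The added terms vanish on $V^{\le m+1}$ and do not change the symbol.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
The generators and the upper bounds follow from Theorem \ref{thm:V0} and Lemma \ref{lem:atoms}. For the lower bound apply Lemma \ref{lem:exist} to an atom of length $\D$ and a linear form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Filter $\Phi_n$ by $m(\varphi)$. Then $\dim\Phi_n$ is the sum over $m$ of the dimensions of the spaces of symbols that occur.

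{\bf Step 1.} We show that $F_E$ depends only on $\xi$. View $E$ as a closed trail. For a vertex $c$, let $y_c$ be the variable $z_i$ of the root entering $c$ minus that of the root leaving it. Then $\sum y_c=0$ and $\xi=\sum y_cc$. If no two pairs of opposite vertices occur, the kernel of $z\mapsto\xi$ consists of translations. This covers type $A$.

In type $D$, the kernel is spanned modulo translations by the vectors with $y_{\pm a}=1$ and $y_{\pm b}=-1$, for two pairs of opposite vertices. We may name these so that their cyclic order is $a,-a,b,-b$. Such a vector is $1_{S_1}-1_{S_2}$, where $S_1$ is the arc from $-b$ to $a$ and $S_2$ is the arc from $-a$ to $b$. Both arcs have sum $\alpha=a+b$.

Let $X$ be a tensor product of monomials on these two arcs, of length $r$. We must show that $\tau_j(X,w)=0$ for $j\ge1$ and $w\in V^{\le m-r}(-2\alpha)$. For $j\ge2$ this follows from Proposition \ref{prop:growth} and Lemma \ref{lem:tau}. For $j=1$, Lemmas \ref{lem:tau}(1) and \ref{lem:span} reduce it to $w=[X']$, where $X'$ has length $m-r+1$ and contains a factor of charge $-2a$ or $-2b$. Each monomial of $[X]$ is degenerate or has factors of charges $2a$ and $2b$. So all monomials of length $m$ in $T(X',[X])$ are reducible, and this function vanishes. Now \eqref{eq:I0} and \eqref{eq:short} give $\tau_1(X,[X'])=0$.

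Thus $F_E=P(\xi)$ for a form $P$ on the span of $E$. If $d=2$, then $P$ vanishes at the inner roots by Proposition \ref{prop:deg}. So the symbols with $d\le2$ contribute at most the sum over $E$ in \eqref{eq:series}.

{\bf Step 2.} By Theorem \ref{thm:V0}(2) and its proof, the remaining symbols have $d=3$ and $m\le3$. For $m=2$ they contribute at most $|\Delta_+|t^5$.

Let $m=3$. Each subsystem of type $A_2$ contains two atoms of length $3$. Choose root vectors $x_{ij}$ for it that commute like matrix units. By \eqref{eq:edges},
$$\la x_{12}(z_1)x_{23}(z_2)x_{31}(z_3)\ra=c_+W,\qquad\la x_{13}(z_1)x_{32}(z_2)x_{21}(z_3)\ra=c_-W,$$
where $W=(z_1-z_2)(z_2-z_3)(z_3-z_1)$. We claim that $c_++c_-=0$.

The function $\la x_{12}(z_1)x_{23}(z_2)x_{32}(z_3)x_{21}(z_4)\ra$ tends to zero when $z_1,z_4$ are translated to infinity, by \eqref{eq:cluster}. Along this translation its only poles are simple ones at $z_1=z_2$ and $z_3=z_4$. Put $y_i=z_i-z_{i+1}$, with indices modulo $4$. Summing the polar parts shows that the function equals
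$$y_2y_4(y_1+y_3)\left(\frac{c_-}{y_1}+\frac{c_+}{y_3}\right).$$
Let $u=x_{12}(-1)x_{23}(-1)\1$ and $v=x_{32}(-1)x_{21}(-1)\1$. Taking the constant term in $y_1,y_3$ gives $\la u(L)v(0)\ra=-(c_++c_-)L^2$.

Take $e=x_{13}(-1)\1$, $f=x_{31}(-1)\1$, $X=e\otimes u$ and $X'=f\otimes v$. Then $[X]=[X']=0$, so $A_0=B_0$. The vacuum correlations in $B$ are $O(\eta^{-3})$, and the other factors are $O(\eta^2)$ by Proposition \ref{prop:deg}. Thus $B_0=0$, while $A_0=-\kappa(c_++c_-)$. This proves the claim. So these symbols contribute at most $n_{A_2}t^6$.

{\bf Step 3.} Let $U_n$ be the coefficient of $t^n$ on the right of \eqref{eq:series}. We have shown that $\dim\Phi_n\le U_n$. For $n\ge7$ equality follows from Lemma \ref{lem:exist}. For $n\le6$ we count dimensions.

Let $\mathcal P$ be the charge zero part of the polynomial ring in the symbols $x_\beta(-j)$, $j\geq1$. It has the same graded dimension as $N$. Let $\mathcal G\subset\mathcal P$ be the span of the monomials belonging to atoms, which is a free $\C[\partial]$-module. Put $g_n=\dim(\mathcal G/\partial\mathcal G)_n$, and let $\mathcal R$ be the kernel of the surjection $S(\mathcal G)\to\mathcal P$. Symbols are linear forms on $\mathcal G/\partial\mathcal G$, so $\dim\Phi_j\le g_j$ for all $j$. Since $N$ is spanned by ordered products of derivatives of its strong generators,
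$$\dim S(\mathcal G)_n-\dim\mathcal R_n=\dim N_n\le\dim S(\mathcal G)_n-g_n+\dim\Phi_n .$$
Therefore $\dim\Phi_n\ge g_n-\dim\mathcal R_n$.

There are $2n_{A_2}$ atoms of length $3$. Let $n_4$ be the number of atoms of length $4$. For each of these, $\Gamma(E)$ is a cycle on four distinct roots, $\rk E=3$ and $c(E)=4$. For any atom, the number of distinct roots exceeds $\rk E$. It follows that $g_n\ge U_n$ for $n\le5$ and
\begin{equation}\label{eq:count}
g_6-U_6\ge|\Delta_+|+7n_{A_2}+2n_4 .
\end{equation}

We compute $\mathcal R$ separately for each multiset of roots. A multiset with at most five roots has a unique factorization into atoms. So its relations come from exchanging the modes of equal roots in different factors. For $(\alpha,-\alpha)(\alpha,-\alpha)$ they begin with one relation in weight $6$. The same holds for an atom of length $3$ multiplied by $(\alpha,-\alpha)$, with $\alpha$ one of its three roots. Thus $\mathcal R_n=0$ for $n\le5$, and these multisets contribute $|\Delta_+|+6n_{A_2}$ to $\dim\mathcal R_6$.

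A multiset of six roots has at most one factorization involving an atom of length $2$. It has at most one factorization into two atoms of length $3$, since two roots determine the third. If it has both, there are two possibilities. Either it is an atom of length $4$ together with one of its two pairs $\pm\alpha$ of inner roots, or it is a subsystem of type $A_2$. This contributes at most $2n_4+n_{A_2}$. So $\dim\mathcal R_6$ is at most the right side of \eqref{eq:count}, and \eqref{eq:series} is proved.

{\bf Step 4.} For $sl_n$ the atoms of length $m\ge3$ are the $\binom nm(m-1)!$ oriented cycles on $m$ indices. A quadratic form on the span of such an atom is freely determined by its values at the $\binom m2$ pairs of roots in that span. All but $m$ of these pairs are inner. So $c(E)=m$, which gives \eqref{eq:sln} and the values of $\w$ in type $A$.

In type $D$, consider the atom of length $\cox$ from Lemma \ref{lem:atoms}(1). The roots $\pm\varepsilon_1\pm\varepsilon_2$ are not inner for it, and the product of the first two coordinates vanishes at all other roots. So $c(E)>0$ and $\w=\cox+2$.
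\end{proof}

\begin{rmk}\label{rmk:explicit}\rm
The proof shows that the projections of the following vectors form a minimal strong generating set of $N(sl_n,k)$, since they detect every symbol and their number is given by \eqref{eq:sln}.
\begin{itemize}
\item For $i<j$, the vectors $x_{ij}(-r)x_{ji}(-1)\1$ with $1\le r\le4$.
\item For each oriented cycle of length $m\ge3$, the monomial with all modes $-1$, the $m-1$ monomials obtained by changing one of its first $m-1$ modes to $-2$, and the $m$ monomials obtained by changing one mode to $-3$.
\item For $i<j<r$, the vector $x_{ij}(-3)x_{jr}(-2)x_{ri}(-1)\1$.
\end{itemize}
For example, $N(sl_4,k)$ is of type $W(2^6,3^{14},4^{28},5^{48},6^{28})$.
\end{rmk}

\section{Parafermion vertex operator algebras $K(\g,k)$}

Now let $k$ be a positive integer. The maximal ideal $\mathcal J$ of $V$ is generated by $x_\theta(-1)^{k+1}\1$ \cite{K}, and $K(\g,k)=N/(\mathcal J\cap N)$ \cite{DW}. Let $P_K(t)$ count a minimal homogeneous strong generating set of $K(\g,k)$.

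\begin{thm}\label{thm:K}
The images of the generators in Theorem \ref{thm:N} strongly generate $K(\g,k)$. For classical $\g$, strong generators of weight at most $\cox+3$ suffice at every level. Each coefficient of $P_K$ is at most the corresponding coefficient of $P_N$, with equality in degrees up to $k$. In particular, in types $A$ and $D$ the polynomial $P_K$ is given by \eqref{eq:series} whenever $k\ge\cox+3$.
\end{thm}

\begin{proof}
We have $K(\g,k)_+/C_1(K(\g,k))=N_+/(C_1(N)+\mathcal J\cap N)$, and $\mathcal J$ is zero in weights up to $k$. Apply Theorems \ref{thm:N} and \ref{thm:AD}.
\end{proof}

When the level is small compared with the rank, far fewer generators are needed. We use Razmyslov's form of the Nagata--Higman theorem \cite{R}: in an associative $\C$-algebra without unit which satisfies the identity $x^k=0$, every product of $k^2$ elements is zero.

\begin{prop}
For every $n$, the algebra $K(sl_n,k)$ is strongly generated in weights at most $2k^2+3$.
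\end{prop}

\begin{proof}
Since $K(sl_n,1)=\C$, we may assume $k\ge2$. Let $\varphi\neq0$ be a functional as in Section 2 which also vanishes on $\mathcal J$. By Theorem \ref{thm:V0}(2) and its proof, it suffices to exclude $m=m(\varphi)\ge2k^2+2$.

By Remark \ref{rmk:explicit}, the symbol is then determined by the monomials in which one marked operator $x_{ij}$ has mode $-1-d$ and all others have mode $-1$. Fix the marked operator, and record such a monomial as a cyclic word in distinct indices containing $ij$.

Let $U_0,\dots,U_k$ be words of length at least $2$ in disjoint indices, with $ij$ inside $U_0$. Let $a_r$ and $b_r$ be the last and first letters of $U_r$. These $2k+2$ letters are distinct. So the permanent of the commuting operators $x_{a_rb_{r'}}(-1)$, applied to $\1$, lies in the $\g$-module generated by $x_{a_0b_0}(-1)^{k+1}\1$, and hence in $\mathcal J$. Apply to it the operators belonging to consecutive letters inside the words. Permutations which are not $(k+1)$-cycles give reducible monomials. Therefore
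\begin{equation}\label{eq:NH}
\sum_{\sigma\in S_k}\varphi\bigl(U_0U_{\sigma(1)}\cdots U_{\sigma(k)}\bigr)=0 .
\end{equation}

A cyclic word of length $m$ containing $ij$ can be written as $ij\,X_1\cdots X_{k^2}$, with each $X_r$ of length at least $2$. By Razmyslov's theorem, $X_1\cdots X_{k^2}$ is a linear combination of multilinear expressions $U\bigl(\sum_\sigma U_{\sigma(1)}\cdots U_{\sigma(k)}\bigr)U'$. Here $U_1,\dots,U_k$ are nonempty words in the $X_r$, and $U,U'$ may be empty. By \eqref{eq:NH} with $U_0=U'ijU$, the symbol of $\varphi$ is zero. This is a contradiction.
\end{proof}

\begin{rmk}\rm
The classification of root systems enters the bound $\w(\g,k)\le\D+3$ through Lemma \ref{lem:span}. We have not proved that lemma for the exceptional types, and we leave open whether the bound holds for them.
\end{rmk}

\end{document}
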